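\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{Tigers on quasi smooth Fano Hypersurfaces of arbitrary Dimension and Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Continuing the work of Johnson and Koll\'ar [JK1], Araujo finished the
determination of those anticanonically embedded quasi smooth log del Pezzo
surfaces that have tigers, and obtained K\"ahler-Einstein metrics from the same
estimates [Ar]. Surfaces are now well understood: see [CPS1] and [CS] for
tigers, and [CPS2] and [JKW] for K\"ahler-Einstein metrics. Much less is known
about tigers in higher dimension. Johnson and Koll\'ar excluded them when the
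degree is small compared with the product of the two smallest weights [JK2]. Kim,
Okada and Won proved that $\alpha\geq 1/2$ for the 95 families of terminal
threefolds of index 1 [KOW]. Sano and Tasin bounded $\alpha$ in any dimension
when the index is 1 and all the weights divide the degree, subject to a
multiplicity estimate that they proved in several cases [ST].

Here we study tigers on a quasi smooth Fano hypersurface of any dimension and any
index $I$. If $q_0$ is the smallest weight, there is an obvious tiger when
$q_0\leq I$. We show that there is none when $q_0>2I$, and we determine the
equations that have one when $\frac32I\leq q_0\leq 2I$. This classifies the
hypersurfaces of index at most 2 with a tiger, in every dimension. In every index
we also give a sharp lower bound for $\alpha$, and we show that $\alpha$ is
computed by a coordinate hyperplane whenever it is less than $\min(1,2q_0/3I)$.
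In the range $I<q_0<\frac32I$ we decide the existence of tigers only under an
additional numerical condition. The precise statement is Theorem 4.1.

The proof follows the plan used by Pukhlikov [Pu], Cheltsov [Ch] and de Fernex,
Ein and Musta\c{t}\u{a} [dFEM] for smooth hypersurfaces in ordinary projective
space. In higher index there are tigers that this plan does not detect. To find
them we apply the quadratic involutions of [CPR] to a tiger of minimal degree.
Cheltsov, Park and Won used the Geiser involution of a cubic surface in a similar
way [CPW].

\section{Quasi smooth Fano Hypersurfaces and their Cones}

Fix $n\geq 2$ and weights $q_0\leq\dots\leq q_{n+1}$, and let
$f(x_0,\dots,x_{n+1})$ be weighted homogeneous of degree $d>q_{n+1}$. (This
inequality only excludes linear cones. See [Fle] for the basic theory.) Put
$$
R=\C[x_0,\dots,x_{n+1}]/(f),\qquad U=(f=0)\setminus\{0\},\qquad
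X=U/\C^*\subset\PP(q_0,\dots,q_{n+1}).
$$
We assume throughout that $X$ is \emph{quasi smooth}, i.e.\ $U$ is smooth, that
it is \emph{well formed}, and that its \emph{index} $I=\sum q_i-d$ is positive.
Then $R=H^0(U,\OO_U)$ is a normal domain, $\C^*$ acts freely on $U$ in
codimension 1, and $-K_X=\OO_X(I)$. The residue of
$dx_0\wedge\dots\wedge dx_{n+1}/f$ is a nowhere vanishing form $\Omega$ on $U$,
of degree $I$. A \emph{change of coordinates} is a graded automorphism of the
polynomial ring. Degrees are weighted unless we say otherwise, and multiplicities
are not.

The orbifold charts of $X$ are the smooth varieties $U_j=U\cap(x_j=1)$. The map
$\C^*\times U_j\to U$ is \'etale, and $U_j\to X$ is \'etale in codimension 1.
Since $H^1(X,\OO_X)=0$, every effective $\Q$-divisor $D\equiv\OO_X(\lambda)$ with
$\lambda>0$ has the form $\frac{\lambda}{m}\dv g$ with $g\in R_m$.

We use [KM] for the singularities of pairs and [La] for multiplier ideals, which
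we denote by $\J$. We write $A$ for the log discrepancy of a divisor or a
valuation. We need Nadel vanishing in a graded form.

\paragraph{Lemma 2.1}{\it Let $B=\sum c_i\dv g_i$ be an effective $\Q$-divisor on
$U$, where the $g_i$ are homogeneous, and put $\deg B=\sum c_i\deg g_i$. Then
$$
H^0(U,\OO_U)\to H^0(U,\OO_U/\J(B))
$$
is surjective in every degree $j>\deg B-I$. The same holds for
$U=\C^{n+1}\setminus\{0\}$, with positive weights whose greatest common divisor
is 1 and whose sum is $I$.}\bigskip

\noindent Proof. Choose a homogeneous rational function $\tau$ of degree 1, and
write $\Omega=\tau^I\eta\wedge d\tau/\tau$, where $\eta$ is a rational $n$-form
on $X=U/\C^*$. The divisors $\dv\tau$ and $B$ are pullbacks of $\Q$-Cartier
$\Q$-divisors $Q\equiv\OO_X(1)$ and $\bar B$. The divisor $N=(j+I)Q-\bar B$ is
ample.

The ideal $\J(B)$ is computed by the invariant divisors $F$ over $U$, and these
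correspond to the divisors $\bar F$ over $X$. If $a$ is the ramification index,
then for $\phi\in\C(X)$
$$
\ord_F(\phi\tau^j)+A(F)-\ord_FB=
a\,(\ord_{\bar F}\phi+\ord_{\bar F}\eta+1+\ord_{\bar F}N).
$$
So the degree $j$ part of the direct image of $\J(B)$ on $X$ is
$\pi_*\OO_{X'}(K_{X'}+\lceil\pi^*N\rceil)$, where $\pi:X'\to X$ is a log
resolution of $(X,N)$. Its $H^1$ is zero by Kawamata-Viehweg vanishing and the
Leray spectral sequence. As $U\to X$ is affine, the lemma follows. $\Box$

\paragraph{Definition}Let $x,y,z_1,\dots,z_n$ be coordinates of degrees
$r,e,w_1,\dots,w_n$, in any order. We say that $f$ is in \emph{vertex form} if
$$
f=x^ky+x^{k-1}f_1(y,z)+\dots+f_k(y,z),\qquad k\geq1,\quad f_i\in(y,z)^2 .
$$
In this case we put $h(z)=f(1,0,z)$ and $L=\sum w_i$, so that
\begin{equation}\label{num}
d=kr+e,\qquad L=I+(k-1)r .
\end{equation}
The \emph{vertex} is the point $x=1$, $y=z=0$. At this point the $z_i$ are local
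coordinates on the chart $U\cap(x=1)$, and $y$ equals $h$ times a unit. As $f$ is
irreducible, $h\neq0$.

\section{Tigers and non klt Points}

A \emph{tiger} is an effective $\Q$-divisor $D\equiv-K_X$ for which $(X,D)$ is not
klt. The invariant $\alpha(X)$ is the supremum of the numbers $t$ such that
$(X,tD)$ is klt for all effective $D\equiv-K_X$.

\paragraph{Theorem 3.1}([DK]) {\it If $\alpha(X)>\frac{n}{n+1}$, then $X$ has an
orbifold K\"ahler-Einstein metric.} $\Box$

\paragraph{Definition}Let $\lambda>0$ be rational. A nonzero $g\in R_m$, $m>0$, is
\emph{$\lambda$-bad} at $P\in U$ if $(U,\frac{\lambda}{m}\dv g)$ is not klt at
$P$. It is $\lambda$-bad if this happens at some point.

\paragraph{Remark}By ([KM], 5.20), $g$ is $\lambda$-bad if and only if
$(X,\frac{\lambda}{m}\dv g)$ is not klt. Thus tigers correspond to $I$-bad
elements. The klt condition is convex, so a $\lambda$-bad element of minimal
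degree is not a product of two elements of positive degree.

\subsection{The Curves}

For smooth hypersurfaces in $\PP^{n+1}$ the next lemma is due to Pukhlikov [Pu].
In the weighted case it answers ([ST], Question 1.3).

\paragraph{Lemma 3.2}{\it Let $0\neq g\in R_m$. Then $\mult_Pg\leq m/q_0$ for all
$P\in U$ outside finitely many orbits. In particular, if $\lambda<q_0$, then $g$
is $\lambda$-bad along at most finitely many orbits.}\bigskip

\noindent Proof. Otherwise there are an integer $\mu>m/q_0$ and an irreducible
invariant closed subvariety $Z\subset U$ of dimension at least 2 along which $g$
has multiplicity at least $\mu$. Let $S=H^0(Z,\OO_Z)$. Every element of $S$
extends to the normalization of $Z\cup\{0\}$, so $S$ is zero in negative degrees.

Lift $g$ to a polynomial. Let $\xi_i\in S$ be the restriction of $x_i$, let $s_i$
be new variables of degree $q_i$, and consider the homogeneous elements
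$F=f(\xi+s)$ and $G=g(\xi+s)$ of $S[s]$. Then $F$ has no constant term. Its linear
term $F_1=\sum\partial_if(\xi)s_i$ is nonzero at every point of $Z$.

Suppose that $G'\equiv G$ mod $F$ is homogeneous of degree $m$, and that its
lowest term $G'_j$ in $s$ has ordinary degree $j<\mu$. For $P\in Z$, the
restriction of $G'(P,s)$ to the smooth germ $(F(P,s)=0)$ has multiplicity greater
than $j$. So $G'_j(P,s)$ vanishes on the hyperplane $(F_1(P,s)=0)$. Division with
respect to $s_i$ shows that $F_1$ divides $G'_j$ over $(\partial_if\neq0)$. These
open sets cover $Z$ and the quotients agree, so $G'_j=HF_1$ with $H\in S[s]$
homogeneous. Then $G'-HF$ has order greater than $j$.

Starting from $G$, we arrive at an element of $(s)^\mu$ of degree $m<\mu q_0$. It
must be zero. So $F$ divides $G$. Evaluating at a point of $Z$ we see that $f$
divides $g$, a contradiction. $\Box$

\subsection{The Isolated Points}

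We first work in affine space. When all the weights are 1, compare [Ch] and
[dFEM].

\paragraph{Lemma 3.3}{\it Give $u_1,\dots,u_n$ positive integer weights $w_i$ with
sum $L$. Let $\rho\in\C[u]$ be a polynomial, not necessarily homogeneous. Assume
that $(\C^n,c\dv\rho)$ is not klt at $0$, but is klt on a punctured neighborhood
of $0$. Then $c\deg\rho\geq L$.

If equality holds, then $\rho$ is homogeneous in suitable coordinates
$u_i'=u_i-\phi_i(u)$, where $\deg\phi_i<w_i$ and $\phi_i(0)=0$. If $\rho$ is a
semi-invariant of a finite diagonal group, we can take $u_i'$ to be a
semi-invariant with the same character as $u_i$.}\bigskip

\noindent Proof. Let $\Delta=\sum c_i\dv\rho_i$ be effective, and put
$\deg\Delta=\sum c_i\deg\rho_i$. Let $\psi$ be a polynomial that lies in
$\J(\Delta)$ on a punctured neighborhood of 0. We claim that, for every integer
$j>\deg\Delta-L-1$,
\begin{equation}\label{lift}
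\psi-\phi\in\J(\Delta)_0\quad\text{for some polynomial $\phi$ of degree}\leq j .
\end{equation}
Indeed, homogenize $\Delta$ with a variable $\tau$ of weight 1. The class of
$\psi$ at 0, multiplied by $\tau^j$ and extended by zero, is a section of
$\OO/\J$ of degree $j$ on $\C^{n+1}\setminus\{0\}$, supported on the $\tau$-axis.
It lifts by Lemma 2.1.

If $c\deg\rho<L$, we take $\Delta=c\dv\rho$, $\psi=1$ and $j=-1$. This gives
$1\in\J(\Delta)_0$, which is false.

Now put $N=\deg\rho$ and assume that $cN=L$. Choose a divisorial valuation $v$
centered at 0 with $A(v)\leq cv(\rho)$, scaled so that $v(\rho)=N$. Then
$A(v)\leq L$. Let $\psi$ have degree $w$, and suppose that $v(\psi)<w$. For small
rational $\epsilon>0$ put
$$
\Delta=\Big(c+\frac{\epsilon v(\psi)}{N}\Big)\dv\rho+(1-\epsilon)\dv\psi .
$$
Then $\psi\in\J(\Delta)$ on a punctured neighborhood of 0, and
$\deg\Delta<L+w$. Every element of $\J(\Delta)_0$ has value greater than
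$v(\Delta)-A(v)\geq v(\psi)$. By (\ref{lift}) there is a $\phi$ of degree less
than $w$ with $v(\psi-\phi)>v(\psi)$. If $\rho$ and $\psi$ are semi-invariant,
then $\J(\Delta)_0$ is invariant, and we can take $\phi$ with the character of
$\psi$.

We start with $\psi=u_i$ and repeat this step. Since $v$ is discrete, we reach a
$u_i'$ with $v(u_i')\geq w_i$. The $u_i'$ are coordinates, and they define the
same degree as the $u_i$. Now
$$
A(v)\geq\sum v(u_i')\geq L\geq A(v).
$$
So $v$ is a log canonical place of the normal crossing divisor
$(u_1'\cdots u_n'=0)$, and hence it is the monomial valuation with weights $w_i$.
The equality $v(\rho)=\deg\rho$ says that $\rho$ is homogeneous. $\Box$

\paragraph{Estimate 3.4}{\it Let $\lambda<q_0$, and let $g\in R_m$ be
$\lambda$-bad at $P\in U_j$. Put $M=\sum_{i\neq j}q_i$ and
$b=\min_{i\neq j}q_i$. Then
$$
\lambda d\ \geq\ b(M-b).
$$}

\noindent Proof. Set $x_j=1$ and move $P$ to the origin of $\C^{n+1}$. Then $f$
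and $g$ become polynomials of degrees at most $d$ and $m$, and $W=(f=g=0)$ has
dimension $n-1$. Let $u_0$ be a variable of weight $b$. Add general multiples of
$u_0$ to the other variables, and call the results $u=(u_1,\dots,u_n)$. Since $b$
is the smallest weight, this does not change any degree. The line $(u=0)$ is a
general line through $P$. So it is transversal to $U_j$ at $P$, it meets $W$ only
at $P$, and $f$ is monic in $u_0$ up to a constant.

Let $\rho(u)$ be the resultant of $f$ and $g$ with respect to $u_0$. Up to a
constant it is the product of the values of $g$ on the sheets of $U_j\to\C^n$. Near
$u=0$ one sheet passes through $P$, and $g$ is a unit on the others. Thus $\rho$
and $g|_{U_j}$ differ by a unit in the local coordinates $u$. By Lemma 3.2, we can
apply Lemma 3.3 with $c=\lambda/m$ and $L=M-b$.

Let $l$ and $l'$ be the ordinary degrees of $f$ and $g$ in $u_0$. The coefficients
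of $u_0^i$ have degrees at most $d-ib$ and $m-ib$. The resultant has bidegree
$(l',l)$ in these coefficients and is isobaric of weight $ll'$. Therefore
\begin{equation}\label{res}
\deg\rho\ \leq\ l'd+lm-ll'b\ =\ \frac{dm-(d-lb)(m-l'b)}{b}\ \leq\ \frac{dm}{b}.
\end{equation}
So $\lambda d/b\geq M-b$. $\Box$

\paragraph{Lemma 3.6}{\it In Estimate 3.4, assume that $f$ is in vertex form with
$x=x_j$ and vertex $P$, that $b=q_0$, and that $\lambda d=b(M-b)$. Then $y$ is
$\lambda$-bad at $P$.}\bigskip

\noindent Proof. Keep the notation above. Equality holds in Lemma 3.3 and in
(\ref{res}). After replacing $u$ by $u'$, the polynomial $\rho$ is homogeneous of
degree $dm/b$. This replacement fixes the variables of weight $b$. Moreover $lb=d$
or $l'b=m$, so $f$ contains $u_0^{d/b}$ or $g$ contains $u_0^{m/b}$.

Near $P$ the chart $U_j$ is a graph $u_0=\eta(u)$. The terms of $\eta$ have degree
at least $b$, and its part $\eta_b$ of degree $b$ is linear. Fix $a$ with
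$\rho(a)=0$, and write $t\cdot a$ for the weighted action. The set
$\{(t,u_0):(u_0,t\cdot a)\in W\}$ is finite over the $t$-line. For small $t$ its
only point over $t$ is $u_0=\eta(t\cdot a)$. Hence $\eta(t\cdot a)$ is a
polynomial in $t$. It is $O(|t|^b)$ at infinity, because of the pure power of
$u_0$ found above. So $\eta(t\cdot a)=t^b\eta_b(a)$.

Consider $\ell=u_0-\eta_b(u)$, a linear form in the original variables of weight
$b$. We have shown that $\ell|_{U_j}$ is divisible near $P$ by the reduced
polynomial $\rho_{\rm red}$. By Lemma 3.2 the factors of $\rho$ have multiplicity
at most $m/b$, so $\deg\rho_{\rm red}\geq d$. Thus all the terms of
$\ell|_{U_j}$ have degree at least $d$, and
$\lct_P(\ell)\leq(M-b)/d=\lambda/b$. Finally $\ell|_{U_j}$ has no linear term,
since $d>q_{n+1}$. So $\ell$ is a multiple of the linear part of $f$ at $P$, which
is $y$. $\Box$

\subsection{The Vertices}

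We now use the bound $\lambda\leq I$.

\paragraph{Lemma 3.7}{\it Let $\lambda\leq I$ and $\lambda<q_0$, and let $g$ be
$\lambda$-bad at $P$. Then in suitable coordinates $f$ is in vertex form, with
vertex $P$.}\bigskip

\noindent Proof. Let $r$ be the order of the stabilizer of $P$. There is a nonzero
function of degree $r$ on the orbit of $P$. By Lemma 3.2 the scheme defined by
$\J(\frac{\lambda}{\deg g}\dv g)$ is supported on finitely many orbits, so it is
affine, and the function lifts to it. Since $r>\lambda-I$, Lemma 2.1 lifts it to
$R_r$. The variables that are nonzero at $P$ have degrees divisible by $r$, so one
of them, say $x$, has degree $r$. We scale $x$ and subtract multiples of powers of
$x$ from the other variables, so that $P=(1,0,\dots,0)$.

Let $\mathfrak m$ be the ideal of the $x$-axis. Since $U$ is smooth at $P$, some
monomial $x^ky$ occurs in $f$, where $y\neq x$ is a variable. Take $k$ minimal.
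After scaling $y$,
$$
f=x^k(y+\psi)+f',
$$
where $\psi\in\mathfrak m$ does not involve $y$, and $f'\in\mathfrak m^2$ has
ordinary degree less than $k$ in $x$. If $\psi\in\mathfrak m^i$, substituting
$y-\psi$ for $y$ changes $f'$ by an element of $\mathfrak m^{i+1}$. We get an
expression of the same shape with $\psi\in\mathfrak m^{i+1}$. The degree of $\psi$
is fixed, so $\psi=0$ after finitely many steps. $\Box$\bigskip

Estimate 3.4 is weakest at the vertices with $k\leq2$. There we can determine the
bad elements of minimal degree exactly.

\paragraph{Lemma 3.8}{\it Let $\lambda\leq I$ and $\lambda<q_0$. Let $g\in R_m$
have minimal degree among all $\lambda$-bad elements. Assume that $f$ is in vertex
form with $k\leq2$, and that $g$ is $\lambda$-bad at the vertex $P$. Then $g$ is a
constant multiple of $y$.}\bigskip

\noindent Proof. Put $c=\lambda/m$, and let $g_P(z)$ be the power series of $g$ on
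the chart $x=1$. We have $\mult g_P\geq1/c>m/q_0$. Hence
\begin{equation}\label{order}
\text{every term of $g_P$ has degree greater than $m$.}
\end{equation}

Let $k=1$. Then $h$ is homogeneous, and $g(1,0,z)\equiv g_P$ mod $h$. The left side
has degree at most $m$, so by (\ref{order}) each of its homogeneous parts is
divisible by $h$. Therefore $h$ divides $g(x,0,z)$, and $y$ divides $g$ in $R$. By
minimality the quotient is constant.

Let $k=2$. We replace the $x$-axis by a divisor, setting
$$
V=(x^2y+xsf_1+s^2f_2=0)\ \subset\
(\C^{n+1}_{y,z}\setminus\{0\})\times\PP^1_{x:s}.
$$
The open set $s\neq0$ is $U$ minus the $x$-axis. Its complement is the divisor
$E=(s=y=0)$, along which we put $x=1$ and use $(s,z)$ as local coordinates. So $V$
is smooth. In these coordinates
$\Omega=\pm dx\wedge dz/\partial_yf$ becomes a unit times $ds\wedge dz$. So
$\Omega$ is regular and nowhere zero on $V$.\medskip

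\noindent\emph{Step 1: $g$ is regular on $V$, it vanishes on $E$, and
$(V,c\dv g)$ is not klt.} Let $g_V(s,z)$ be the expression of $g$ near $E$.
Homogeneity gives
$$
g_P(t^{w_1}z_1,\dots,t^{w_n}z_n)=t^m g_V(t^r,z).
$$
The first two assertions follow from (\ref{order}). For the third, we integrate
$|g_P|^{-2c}$ near $0$ using the charts $z_i=1$ of the weighted blow up. The
Jacobian is a constant times $t^{L-1}$, and $L=I+r$ by (\ref{num}). With $s=t^r$,
the integrand in the variables $s$ and $z_l$, $l\neq i$, is a constant times
$$
|s|^{2(I-\lambda)/r}\,|g_V(s,z)|^{-2c}.
$$
If $(V,c\dv g)$ were klt, its restrictions to the slices $z_i=1$ of the
$\C^*$-action would be klt. As $\lambda\leq I$, the function $|g_P|^{-2c}$ would
then be integrable near 0, contrary to our assumption.\medskip

\noindent\emph{Step 2: the involution.} The morphism $V\to\C^{n+1}\setminus\{0\}$
is proper and generically of degree 2. Let $\phi\mapsto\phi^*$ be the
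corresponding involution of $\C(V)$. It preserves degrees. By properness it permutes
the divisorial valuations with a center on $V$. Since
$\Omega=\pm dy\wedge dz/(2xy+f_1)$, we have $\Omega^*=-\Omega$, so log
discrepancies are preserved as well. Hence $g^*$ is regular on $V$, and
$(V,c\dv g^*)$ is not klt. The $x$-axis has codimension $n\geq2$ in $U$, so
$g^*\in R_m$.\medskip

\noindent\emph{Step 3: if $\phi$ is regular on $V$ and vanishes on $E$, then $y$
divides $\phi^*$ in $R$.} The element $w=xy\in R$ satisfies
$$
w^2+f_1w+yf_2=0 .
$$
This hypersurface is smooth where $y\neq0$, because $U$ is. Its partial
derivatives in $w$ and $y$ show that it is also smooth where $y=0$ and
$(f_1,f_2)\neq(0,0)$. Since $h\neq0$, it is smooth in codimension 1, and so it is
normal. By properness $\phi$ is integral over $\C[y,z]$. Therefore
$\phi=\phi_0+\phi_1\cdot(w+f_1)$ with $\phi_i\in\C[y,z]$. Near $E$ we have
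$w+f_1=-sf_2$. So $\phi_0$ vanishes on $E$, that is, $y$ divides $\phi_0$. As
$(w+f_1)^*=-w$, we get $\phi^*=\phi_0-\phi_1xy$, as required.\medskip

If $g^*$ vanishes on $E$, then $y$ divides $g$ by Step 3, and we conclude by
minimality. If not, $g^*|_E$ is a nonzero homogeneous polynomial of degree $m$ in
$z$. Its multiplicities are at most $m/q_0<1/c$, so $(V,c\dv g^*)$ is klt along
$E$. By Step 2, $g^*$ is then $\lambda$-bad at a point of $U$. By Steps 1 and 3 it
is divisible by $y$. Minimality shows that $g^*$ is a constant multiple of $y$, and
so is $g$, because $y^*=y$. $\Box$

\section{The Classification}

\paragraph{Theorem 4.1}{\it Let $X=(f=0)\subset\PP(q_0,\dots,q_{n+1})$ be a well
formed quasi smooth Fano hypersurface of dimension $n\geq2$, degree $d>q_{n+1}$
and index $I$. Then:\medskip

\noindent (1) We have
$$
\alpha(X)\ \geq\ \frac{q_0}{I}\,\min\Big(1,\ \frac{q_1+\dots+q_n}{d}\Big).
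$$

\noindent (2) Let $0<\lambda\leq\min(I,\frac23q_0)$ be rational. There is an
effective $D\equiv\OO_X(\lambda)$ with $(X,D)$ not klt if and only if, in suitable
coordinates, $f$ is in vertex form and $\lct_0(h)\leq\lambda/e$. In that case one
can take $D=\frac{\lambda}{e}(y=0)$. More generally, this holds whenever
$0<\lambda\leq I$, $\lambda<q_0$, and
\begin{equation}\tag{$*$}
\lambda d\leq q_0(d+I-q_0-q_j)\quad
\text{for every relation $d=kq_j+q_i$ with $i\neq j$, $k\geq3$.}
\end{equation}

\noindent (3) If $q_0\leq I$, then $X$ has a tiger. If $q_0\geq\frac32I$, then $X$
has a tiger if and only if one of the following holds in suitable coordinates
$x,y,z_1,\dots,z_n$:

(a) $\deg y=2I$ and $f=x^2y+f_2(y,z)$.

(b) $\deg y<2I$, $f=x^2y+xf_1(y,z)+f_2(y,z)$ is in vertex form, and
$$
\lct_0\big(f_1(0,z)+f_2(0,z)\big)\leq I/\deg y .
$$

(c) $\deg y=\frac32I$ and $f=yF(x,y,z)+h(z)$, where $F$ contains $x^3$.

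\noindent In particular, $X$ has no tiger if $q_0>2I$.\medskip

\noindent (4) If $q_0\geq2I$, then $\alpha(X)\geq1$, and hence $X$ admits a
K\"ahler-Einstein metric.}

\paragraph{Remarks}

\noindent (i) For $I\leq2$, part (3) covers every $X$. For instance, if $I=2$ then
$X$ has a tiger when $q_0\leq2$ and has none when $q_0\geq5$. When $q_0=4$ it has
one exactly in case (a), and when $q_0=3$ exactly in cases (a), (b) and (c).

\noindent (ii) The theorem contains the main result of [Ar]. For the weights
$(3,5,11,18)$, $(3,5,7,14)$ and $(3,5,7,11)$ we have $q_0>2I$. For
$X_{18}\subset\PP(2,3,5,9)$, case (a) would need a weight 8. For
$X_{10}\subset\PP(1,2,3,5)$, part (2) and (\ref{nec}) below give
$\alpha\geq7/10$. For $X_{15}\subset\PP(1,3,5,7)$ and $\lambda<14/15$, they leave
only the divisor $(x_0=0)$ at $(0:0:0:1)$. If $x_1x_2x_3$ occurs in $f$, then $h$
has a node there, and so $\alpha\geq14/15$.

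\noindent (iii) Equality holds in (1) whenever
$f=x_0x_{n+1}^k+F(x_0,\dots,x_n)$, as the divisor $(x_0=0)$ shows.

\noindent (iv) In case (b), which needs $I\geq2$, the tiger need not be a cone.
Consider
$$
(x^2y+\epsilon xz^8+y^{15}+z^{15}+t_1^9+t_2^9+t_3^9+t_4^9=0)\ \subset\
\PP(3,3,5,5,5,5,21).
$$
It has index 2 and is quasi smooth for small $\epsilon$. For $\lambda\leq2$,
(\ref{num}) and (\ref{nec}) force $(k,r,e)=(2,21,3)$. So by (2) we have
$\alpha=\frac32(\frac18+\frac49)=\frac{41}{48}$ for small $\epsilon\neq0$, and
$\alpha=\frac32(\frac1{15}+\frac49)=\frac{23}{30}$ for $\epsilon=0$.

\noindent (v) If $I<q_0<\frac32I$, part (2) still decides whether $X$ has a tiger,
provided that $(q_0-I)(d-q_0)\geq q_0q_j$ for the weights $q_j$ in $(*)$. We expect
that this proviso is unnecessary, so that every $X$ with a tiger has one supported
on a coordinate hyperplane. We have not been able to prove this.\bigskip

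\noindent Proof. (1) Let $\lambda<q_0$, and suppose that some element is
$\lambda$-bad. In Estimate 3.4 we have $b\geq q_0$. Also $M-b$ is the sum of $n$ of
the weights $q_1,\dots,q_{n+1}$. Hence $\lambda d\geq q_0(q_1+\dots+q_n)$.\medskip

\noindent (2) In $(*)$ we have $q_j\leq(d-q_0)/3$. So for
$\lambda\leq\min(I,\frac23q_0)$,
$$
q_0(d+I-q_0-q_j)\ \geq\ \tfrac23q_0(d-q_0)+Iq_0\ \geq\ \lambda d ,
$$
and it is enough to prove the more general assertion. The inequality
$\lct_0(h)\leq\lambda/e$ says that $y$ is $\lambda$-bad at the vertex. This gives
one implication.

Conversely, take a $\lambda$-bad element $g$ of minimal degree. By Lemma 3.7 we may
assume that $f$ is in vertex form and that $g$ is $\lambda$-bad at the vertex. If
$k\leq2$ we apply Lemma 3.8. If $k\geq3$, we apply Estimate 3.4, with $M=d+I-r$.
Together with $(*)$ it gives
$$
0\ \geq\ b(M-b)-q_0(M-q_0)\ =\ (b-q_0)(M-b-q_0).
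$$
The last factor is positive since $n\geq2$. Hence $b=q_0$ and $\lambda d=b(M-b)$,
and Lemma 3.6 shows that $y$ is $\lambda$-bad at the vertex.

We also record that, when $y$ is $\lambda$-bad at the vertex, Lemma 3.2 allows us to
apply Lemma 3.3 to $h$. We obtain
\begin{equation}\label{nec}
\frac{\lambda}{e}\,d\ \geq\ \frac{\lambda}{e}\deg h\ \geq\ L .
\end{equation}

\noindent (3) If $q_0\leq I$, then $\frac{I}{q_0}(x_0=0)$ is a tiger. Let
$q_0\geq\frac32I$, and assume that $X$ has a tiger. We apply (2) with $\lambda=I$.
By (\ref{num}), the inequality $Id\geq eL$ in (\ref{nec}) is equivalent to
$$
(k-1)e\ \leq\ kI .
$$
If $k=1$, then $I=L\geq2q_0$, which is impossible. Since $e\geq\frac32I$, either
$k=2$ and $e\leq2I$, or $k=3$ and $e=\frac32I$. If $k=2$ and $e<2I$ we are in case
(b).

In the other two cases equality holds in (\ref{nec}). The polynomial $h$ is a
semi-invariant of the group of $r$th roots of unity. By Lemma 3.3 it is
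homogeneous of degree $d$ in coordinates $z_i-\phi_i(z)$, where the monomials of
$\phi_i$ have degrees less than $w_i$ and congruent to $w_i$ modulo $r$.
Multiplying these monomials by powers of $x$, we get a change of coordinates after
which $f(x,0,z)$ does not involve $x$. So $f=yF+h(z)$, where $F$ has degree $kr$
and contains $x^k$. For $k=3$ this is (c). For $k=2$ we complete the square in $F$
and obtain (a).

Conversely, in all three cases $y$ is a unit times $f(1,0,z)$ near the point $x=1$,
$y=z=0$. In cases (a) and (c) this polynomial is homogeneous of degree $d$, so its
log canonical threshold is at most $L/d=I/\deg y$. In case (b) the same bound is
assumed. So $\frac{I}{\deg y}(y=0)$ is a tiger.\medskip

\noindent (4) Suppose that some element is $\lambda$-bad with $\lambda<I$. By (2)
and (\ref{nec}) we get a vertex form with $(k-1)e<kI$. As above $k\geq2$, so
$e<2I\leq q_0$, a contradiction. Thus $\alpha(X)\geq1$, and Theorem 3.1 applies.
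$\Box$

\end{document}
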